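\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{eucal}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\act}{\mathrm{act}}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\Ar}{\mathtt{Ar}}
\newcommand{\Ass}{\mathtt{Ass}}
\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\Coll}{\mathtt{Coll}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\wlim}{\operatorname{lim}}
\newcommand{\Com}{\mathtt{Com}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
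\newcommand{\LM}{\mathtt{LM}}
\newcommand{\RM}{\mathtt{RM}}
\newcommand{\LMod}{\mathtt{LMod}}
\newcommand{\RMod}{\mathtt{RMod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mon}{\mathtt{Mon}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Op}{\mathtt{Op}}
\newcommand{\PrL}{\mathtt{Pr}^L}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Yoneda embedding for enriched operads]{The Yoneda embedding and Day
convolution for enriched $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO$ be an $\infty$-operad and $\cM$ an $\cO\otimes\Ass$-monoidal
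$\infty$-category with colimits. Hinich showed that the Yoneda embedding of an
$\cO$-monoidal $\cM$-enriched category is universal among lax $\cO$-monoidal
functors to $\cO$-monoidal $\cM$-modules. We remove the assumption of
monoidality from both the source and the target: the presheaves on any
$\cM$-enriched $\cO$-operad form its free cocompletion, and the copresheaves
form its free completion. For presentable $\cM$ we find the exact range of
enriched Day convolution. It exists if and only if the source operad is flat,
and flat operads classify all $\cO$-monoidal module structures on categories of
enriched presheaves. We also prove that $\cO$-monoidal enriched categories and
lax monoidal functors form a full subcategory of enriched operads.
\end{abstract}
\maketitle

\section{Introduction}

The prefix $\infty$ is omitted everywhere, so that a $2$-category is an
$(\infty,2)$-category. An operad, unless it is said to be enriched, is
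understood as in Lurie's \cite{L.HA}.

\subsection{}
Fix a small operad $\cO$ and $\cM\in\Alg_{\cO\otimes\Ass}(\Cat^L)$, where
$\Cat^L$ consists of cocomplete categories and cocontinuous functors. Let $I$ be
an $\cO$-monoidal $\cM$-enriched category and $D$ an $\cO$-monoidal left
$\cM$-module with colimits. The main theorem of Hinich's paper \cite{H.C}, 8.5.3,
says that restriction along the Yoneda embedding is an equivalence
\begin{equation}\label{eq:hinich}
\Fun^{\cO,\lax}_{\LMod_\cM}(P_\cM(I),D)\to\Fun^{\cO,\lax}_\cM(I,D),
\end{equation}
and that the same holds for strong monoidal functors.

A lax monoidal functor should be nothing but a map of operads. So one can ask
whether (\ref{eq:hinich}) needs tensor products at all. One can also ask
precisely which structure on $I$ gives rise to a Day convolution. This paper
answers both questions.

\subsection{}
An $\cM$-enriched $\cO$-operad $\cA$, or {\sl $\cM$-operad} for short, has an
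$\cM_x$-enriched category $\cA_x$ for each color $x$ of $\cO$, and objects of
operations $\cA_\alpha(a_1,\dots,a_n;b)\in\cM_y$ for each operation
$\alpha:(x_1,\dots,x_n)\to y$ of $\cO$. The definition is given
in~\ref{dfn:operad}.

For an arbitrary $\cA$ we assemble the categories $P_{\cM_x}(\cA_x)$ into a large
enriched operad $P_\cM(\cA)$ containing $\cA$. Our first result,
Theorem~\ref{thm:main}, says that the restriction
\begin{equation}\label{eq:main}
Y^*:\Alg^L_{P_\cM(\cA)}(\cB)\to\Alg_\cA(\cB)
\end{equation}
is an equivalence for every cocomplete enriched operad $\cB$. Here $\Alg$ stands
for maps of enriched operads and $\Alg^L$ for those preserving weighted colimits.
Neither $\cA$ nor $\cB$ has to be monoidal, and $\cM$ need not be presentable.

There is a second equivalence, for the operad $P^\dagger_\cM(\cA)$ of
copresheaves and for complete $\cB$. Since operads have no opposites, it requires
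a different proof. In the monoidal case it concerns colax functors. Both
statements hold for any family of weights, and in a form that assumes nothing
about $\cB$; see \ref{thm:cocompletion} and \ref{thm:completion}.

\subsection{}
The remaining results are proven for presentable $\cM$. We call $\cA$ {\sl flat}
if its composition maps
$$
\int^{b_1,\dots,b_k}\cA_\beta(b_1,\dots,b_k;c)\otimes
\beta_!\bigl(\cA_{\alpha_j}(a_j;b_j)\bigr)_{j}\longrightarrow
\cA_{\beta\circ(\alpha_1,\dots,\alpha_k)}(a_1,\dots,a_k;c)
$$
are equivalences; here each $a_j$ is a list of colors. For flat $\cA$ we
construct a Day convolution on $\Fun_\cM(\cA,D)$ satisfying
\begin{equation}\label{eq:day-intro}
\Alg_\cC(\Fun_\cM(\cA,D))=\Alg_{\cC\boxtimes\cA}(D),
\end{equation}
where $\cC$ is itself an enriched operad. Conversely, the existence of Day
convolutions forces $\cA$ to be flat; see \ref{thm:day} and \ref{thm:conduche}.
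In particular, for operads enriched in a presentably symmetric monoidal category,
the Hadamard product with $\cA$ has a right adjoint if and only if $\cA$ is flat.
Furthermore, every $\cO$-monoidal module structure on enriched presheaves comes
from a unique flat operad, see~\ref{thm:classification}.

The link with the monoidal theory is provided by \ref{thm:lax} and
\ref{crl:hinich}: maps between the operads underlying $\cO$-monoidal enriched
categories are exactly the lax monoidal functors. Haugseng \cite{Hg.C}, Section~1,
points out that a full embedding of this kind had not been established for any
model of enriched operads. Theorem~\ref{thm:lax} establishes it for the model
of~\cite{Z}.

\subsection{}
For ordinary enriched categories, promonoidal structures and their relation to
convolution are due to Day \cite{D.C}, and so is the idea of obtaining convolution
by localization, see \cite{D.R,D.E}. The universal property of convolution is due
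to Im and Kelly \cite{IK}. Conditions under which Kan extensions lift to algebras
were studied by Koudenburg \cite{K} and Weber \cite{W}; Section~\ref{sec:kan} is
in their spirit.

For enriched $\infty$-categories, the work following \cite{H.C} includes
Heine's \cite{He} and Reutter and Zetto's \cite{RZ}. They prove that the presheaf
functor is monoidal, and Heine treats arbitrary sets of weights. The convolutions
obtained in this way have a monoidal category as their source.

In the case $\cM=\cS$ of spaces, the existence of Day convolution for flat operads
is proven in \cite{H.EY}, 2.8; see also \cite{BGS}. The converse is a recent
theorem of Blom, Loubaton and Ruit \cite{BLR}, who work with general algebraic
patterns and announce a sequel on unenriched cocompletions. For operads in sets
the criterion is Pisani's \cite{P}. Theorem~\ref{thm:conduche} extends it to
enriched operads, by a different method.

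The definition of enriched operads as monads is not ours. It goes back to Baez and
Dolan \cite{BD} and Brantner \cite{B}, and was developed for $\cO=\Com$ by
Zetto \cite{Z}, who also indicates that it extends to other $\cO$. For $\cO=\Com$,
Propositions~\ref{prp:monad} and \ref{prp:lurie} and the envelope of
\ref{sss:env} are essentially contained in \cite{Z}. We do not compare this model
with those of \cite{CH} and \cite{Hg.C}. The non-monoidal and the strong monoidal
theorems of \cite{H.C}, as well as its Day convolution, serve as input to our
proofs.

\subsection{}
Section~\ref{sec:digest} collects the known facts we rely on. Enriched operads are
introduced in Section~\ref{sec:operads} and compared with Lurie's operads and with
monoidal enriched categories. Section~\ref{sec:kan} gives two conditions under
which an algebra can be extended one color of $\cO$ at a time. They yield the
universality theorems of Section~\ref{sec:universality}. Day convolution is the
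subject of Section~\ref{sec:day}.

\section{Modules and enriched categories: digest}
\label{sec:digest}

Everywhere except in \ref{ss:size} we assume that
$\cM\in\Alg_{\cO\otimes\Ass}(\PrL)$ and that enriched categories are small.

\subsection{Linear functors}

\subsubsection{}\label{sss:linear}
Let $\cV$ be a presentably monoidal category. By a $\cV$-module we mean a left
module in $\PrL$. Morphisms of modules are called {\sl linear} functors; in
particular, they preserve colimits. For $d,d'$ in a module $D$, the object
$\hom(d,d')\in\cV$ represents $v\mapsto\Map(v\otimes d,d')$. An object $d$ is
{\sl atomic} if $\hom(d,-)$ is linear. The submodule {\sl generated} by some
objects is their closure under colimits and the action of $\cV$.

By \cite{H.C}, 6.4.4, the category $\Fun_\cV(I,D)$ of $\cV$-functors is equivalent
to the category of linear functors $P_\cV(I)\to D$. The linear extension of $f$ is
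$W\mapsto\colim_W(f)$. Its right adjoint is $d\mapsto\hom(f(-),d)$, which is linear
if the values of $f$ are atomic. If, in addition, $f$ is the inclusion of a full
$\cV$-subcategory, then the unit of the adjunction is invertible on representables,
hence everywhere. In this case $P_\cV(I)$ is the submodule of $D$ generated by $I$;
compare \cite{RZ}.

\subsubsection{}\label{sss:kan}
The evaluation functors on $\Fun_\cV(I,D)$ preserve limits and colimits and are
jointly conservative. The evaluation at $a$ has the left adjoint
$d\mapsto I(a,-)\otimes d$. For $V\in\Fun_\cV(I,\cV)$, the weighted limit
$\wlim^V(f)$ is the object of $D$ representing $d\mapsto\Map(V\otimes d,f)$.
Restriction $i^*$ along $i:I\to J$ has a left and a right adjoint,
$$
i_!f(b)=\colim_{J(i-,b)}(f),\qquad i_*f(b)=\wlim^{J(b,i-)}(f).
$$
The linear extension of $i_!f$ is the composition of that of $f$ with the
restriction $P_\cV(J)\to P_\cV(I)$. If $i$ is fully faithful, so are $i_!$ and
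$i_*$. The functors in their images are said to be {\sl left}, respectively
{\sl right}, {\sl Kan extended} from $I$.

\subsubsection{}\label{sss:beck}
Call a functor $C\to C_0$ {\sl algebraic} if it is a conservative right adjoint, and
$C$ has geometric realizations which it preserves. Every object of $C$ is then a
geometric realization of free objects. By \cite{L.HA}, 4.7.3.16, a functor over $C_0$
between two such categories is an equivalence if it carries free objects to free
objects on the same generators.

\subsection{$\cO$-monoidal modules}

\subsubsection{}\label{sss:modules}
Let $[\cO]$ be the space of colors of $\cO$. An $\cO$-monoidal $\cM$-module $D$ is a
left $\cM$-module in $\Alg_\cO(\PrL)$; equivalently, $(\cM,D)$ is an
$\cO\otimes\LM$-algebra in $\PrL$. It consists of $\cM_x$-modules $D_x$,
$x\in[\cO]$. An operation $\alpha:(x_1,\dots,x_n)\to y$ acts by a functor
$\alpha_!:\prod D_{x_i}\to D_y$ satisfying
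$$
\alpha_!(m_1\otimes d_1,\dots,m_n\otimes d_n)=\alpha_!(m)\otimes\alpha_!(d).
$$
Here and below a single letter may denote a list. Equivalently, $\alpha_!$ is a
linear functor
$$
\mu_\alpha:\boxtimes_\alpha D_{x_i}:=
\cM_y\otimes_{\bigotimes\cM_{x_i}}\bigotimes D_{x_i}\longrightarrow D_y.
$$
The construction $\boxtimes_\alpha$ preserves adjunctions of linear functors.

Morphisms of $\cO$-monoidal $\cM$-modules are called {\sl monoidal functors}. Thus,
they are linear and commute with all $\alpha_!$. They form categories
$\Fun^\otimes(E,D)$, and we get a $2$-category $\Mon_\cM$ with cotensors $D^K$ given
by $(D^K)_x=\Fun(K,D_x)$. Since $\Delta^\op$ is sifted, the left adjoint of the
diagonal $D\to D^{\Delta^\op}$ is monoidal. Hence $\Fun^\otimes(E,D)$ has geometric
realizations, and they are computed pointwise.

A {\sl family} $S$ of objects of $D$ consists of classes $S_x\subset D_x$ invariant
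under the equivalences in $D_x$ and in $[\cO]$. It is small if it has a small set of
equivalence classes.

\subsubsection{}\label{sss:localization}
Let $r_x:D_x\to D'_x$ be linear functors with fully faithful right adjoints. We call
these localizations {\sl compatible} if each $\alpha_!$ preserves, in each argument,
the arrows that they invert. In this case $D'$ has a unique structure of
$\cO$-monoidal module making $r$ monoidal, and $\Fun^\otimes(D',D'')$ is the full
subcategory of $\Fun^\otimes(D,D'')$ of functors inverting these arrows. This holds
because localization commutes with finite products; compare \cite{L.HA}, 4.1.7.4.

\subsection{$\cO$-monoidal enriched categories}

\subsubsection{}\label{sss:monoidal}
The categories $\Cat(\cM_x)$ form an $\cO$-monoidal category $\Cat(\cM)$. We denote
its operations also by $\boxtimes_\alpha$; passing to presheaves commutes with them.
An $\cO$-monoidal $\cM$-category $I$ is an $\cO$-algebra in $\Cat(\cM)$. By
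\cite{H.C}, 8.4.3 and 8.5.3, $P_\cM(I)$ is an $\cO$-monoidal module, and
$\Fun^\otimes(P_\cM(I),D)$ is the category of $\cO$-monoidal $\cM$-functors $I\to D$.

Let $S$ be a small family of objects of $D$ closed under the operations. Then the
full subcategories spanned by the $S_x$ form an $\cO$-monoidal $\cM$-category $I_S$.
Maps of $\cO$-algebras $J\to I_S$ are the same as monoidal functors $P_\cM(J)\to D$
carrying representables into $S$. Indeed, the passage from an $\cM_x$-functor
$J\to D_x$ to its effect on objects is $\cO$-monoidal. It has a right adjoint, the
full subcategory construction of \cite{H.EY}, Section~6, and the adjunction extends
to $\cO$-algebras by \cite{L.HA}, 7.3.2.7 and 7.3.2.13.

Together with \ref{sss:linear}, this identifies $\Alg_\cO(\Cat(\cM))$ with the
category of pairs $(D,S)$ in which $S$ is a small family of atomic generators closed
under the operations. See also \cite{RZ}. Finally, $I^\op$ is an $\cO$-monoidal
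$\cM^\rev$-category.

\subsubsection{Day convolution for a monoidal source}\label{sss:day}
We use \cite{H.C}, 8.1.4, 8.1.5 and 8.3.3, in the following form. The assignment
$(\cV,I,D)\mapsto\Fun_\cV(I,D)$, covariant in $I$ via left Kan extension, is lax
symmetric monoidal for the external product of functors. (This is {\sl loc.\ cit.}
applied to the operad of all pairs $(\cV,D)$.) It has the following consequences.
\begin{itemize}
\item[1.] If $I$ and $D$ are $\cO$-monoidal, then
$\Fun_\cM(I,D)\in\Alg_\cO(\PrL)$, functorially in $I$ and $D$. The functor
$\alpha_!(f_1,\dots,f_n)$ is the left Kan extension of
$\mu_\alpha\circ\boxtimes_\alpha f_i$ along $\boxtimes_\alpha I_{x_i}\to I_y$.
\item[2.] There are coherent monoidal functors
$K\otimes\Fun_\cM(I,D)\to\Fun_\cM(I,K\otimes D)$ for $K\in\Alg_\cO(\PrL)$. So if
$\cN\in\Alg_{\cO\otimes\Ass}(\PrL)$ and $D\in\Mon_{\cN\otimes\cM}$, then
$\Fun_\cM(I,D)\in\Mon_\cN$. The $\cM^\rev$-module $\Fun_\cM(I,\cM)$ is
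$P_{\cM^\rev}(I^\op)$.
\item[3.] By definition, $\Fun_\cM^{\cO,\lax}(I,D)=\Alg_\cO(\Fun_\cM(I,D))$. The
Yoneda embedding is such an algebra for $D=P_\cM(I)$. Its structure maps are adjoint
to the equivalences $\alpha_!(Ya)=Y(\alpha_!a)$, see \cite{H.C}, 8.4.3.
\end{itemize}

\section{Enriched operads}
\label{sec:operads}

\subsection{Operads and their algebras}

\subsubsection{}
Let $X$ be a small space over $[\cO]$. We write $\Fun(X,D)$ for the category of
functors assigning to each $a\in X_x$ an object of $D_x$. Let $F(X)$ be the free
$\cO$-monoidal space on $X$. A point of $F(X)_y$ is a pair $(\alpha,a)$, where
$\alpha:(x_1,\dots,x_n)\to y$ and $a_i\in X_{x_i}$, and we take homotopy orbits for
the permutations of the inputs. Put $T(X)=\cM\otimes P(F(X))$, so that
$$
T(X)_y=\Fun(F(X)_y,\cM_y),\qquad \Fun^\otimes(T(X),D)=\Fun(X,D).
$$
The monoidal extension of $g\in\Fun(X,D)$ has a right adjoint, carrying $d$ to the
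functor $(\alpha,a)\mapsto\hom(\alpha_!(ga),d)$.

\begin{dfn}\label{dfn:operad}
An {\sl $\cM$-operad} $\cA$ consists of a small space $X$ over $[\cO]$, a module
$E(\cA)\in\Mon_\cM$, and a monoidal functor $j:T(X)\to E(\cA)$ having a conservative
right adjoint $u$ in the $2$-category $\Mon_\cM$.
\end{dfn}

We denote $j(a)$, $a\in X$, simply by $a$. The objects equivalent to these are the
{\sl colors} of $\cA$. Since $u$ is linear and conservative, the objects $\alpha_!(a)$
are atomic generators of $E(\cA)$. We put
$$
\cA_\alpha(a;b)=\hom(\alpha_!(a),b),\qquad \Alg_\cA(D)=\Fun^\otimes(E(\cA),D).
$$
The {\sl values} of an algebra are the images of the colors. For an $\cM$-operad
$\cB$, let $\Alg_\cA(\cB)\subset\Alg_\cA(E(\cB))$ be the full subcategory of algebras
whose values are colors of $\cB$. The $\cM$-operads form a category $\Op(\cM)$ with
$\Map(\cA,\cB)=\Alg_\cA(\cB)^\eq$.

\subsubsection{Collections}
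The category $\Coll_X=\Fun^\otimes(T(X),T(X))=\Fun(X,T(X))$ is monoidal under
composition. It plays the role that quivers play in \cite{H.EY}. Its objects are
collections $w_\alpha(a;b)\in\cM_y$, and it acts on $\Fun(X,D)$ from the right by
\begin{equation}\label{eq:free}
(g\circ w)(b)=\colim_{(\alpha,a)\in F(X)_y}w_\alpha(a;b)\otimes\alpha_!(ga).
\end{equation}
Each $g$ has an endomorphism object for this action, given by
$\End(g)_\alpha(a;b)=\hom(\alpha_!(ga),gb)$. By \cite{L.HA}, 4.7.1, it is an
associative algebra, and $g$ is a right module over it. For an operad $\cA$ we denote
the algebra $\End(j)=uj$ also by $\cA$.

\begin{prp}\label{prp:monad}
\begin{itemize}
\item[1.] The functor $\Alg_\cA(D)\to\RMod_\cA(\Fun(X,D))$, $G\mapsto Gj$, is an
equivalence.
\item[2.] Every associative algebra in $\Coll_X$ comes from an $\cM$-operad.
\end{itemize}
\end{prp}
\begin{proof}
1. The functor $j^*:\Alg_\cA(D)\to\Fun(X,D)$ has the left adjoint $u^*$. It is
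conservative since the image of $j$ generates $E(\cA)$, and it preserves geometric
realizations by \ref{sss:modules}. The free object $gu$ is carried to the free module
$guj=g\circ\cA$. It remains to apply \ref{sss:beck}.

2. Let $A$ be such an algebra. The category $\Coll_X$ acts on the
$\cO\otimes\LM$-monoidal category $(\cM,T(X))$, trivially on $\cM$. In other words,
$(\cM,T(X))$ is an $\cO\otimes\LM$-algebra in categories left-tensored over $\Coll_X$.
Applying the product-preserving functor $\LMod_A$, we get an $\cO\otimes\LM$-monoidal
category $(\cM,E)$. The free and the forgetful functors, being natural, give
$\cO\otimes\LM$-monoidal functors $j:T(X)\to E$ and $u:E\to T(X)$. Since $A$ preserves
colimits, the categories $E_x$ are presentable and $u$ creates colimits. Therefore
$E\in\Mon_\cM$, and $(X,E,j)$ is an operad. The right action of $A$ on $j=A\otimes-$
identifies $A$ with $\End(j)=uj$.
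\end{proof}

The monad $g\mapsto g\circ\cA$ preserves sifted colimits by (\ref{eq:free}). So the
forgetful functor $\Alg_\cA(D)\to\Fun(X,D)$ creates limits and sifted colimits, and
$\Alg_\cA(D)$ is presentable, see \cite{GH}, A.5.

\subsection{Full suboperads}

We say that a monoidal functor $p:D'\to D$ is {\sl fully faithful at} a family $S$ if
$\hom(e,s)\to\hom(pe,ps)$ is an equivalence for all $s\in S_x$ and all $e\in D'_x$. It
suffices to check this for $e$ in a family of generators. The condition says that the
unit $s\to p^Rp(s)$ is an equivalence, where $p^R$ is right adjoint to $p$. If $p^R$ is
linear, it extends to the submodules generated by $S$.

\begin{lem}\label{lem:lifting}
Let $p$ be fully faithful at $S$. For any $\cA$ the functor $p$ induces an equivalence
from $\cA$-algebras in $D'$ with values in $S$ to $\cA$-algebras in $D$ with values
in $p(S)$.
\end{lem}
\begin{proof}
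The functor $\Fun(X,D')\to\Fun(X,D)$ commutes with the action of $\Coll_X$. It
identifies the functors with values in $S$ with those with values in $p(S)$. If $g,g'$
have values in $S$ and $w\in\Coll_X$, the map
$\Map(g\circ w,g')\to\Map(pg\circ w,pg')$ is a limit over $X$ of equivalences. Hence the
two full $\RM$-suboperads spanned by $\Coll_X$ and by these functors are equivalent. So
are their categories of right $\cA$-modules.
\end{proof}

\subsubsection{}\label{sss:full}
Call an algebra {\sl fully faithful} if it is fully faithful at the colors. Given
$g\in\Fun(X,D)$, Proposition~\ref{prp:monad} turns $\End(g)$ into an operad $\cB$, and
$g$ into a fully faithful $\cB$-algebra in $D$. We call $\cB$ the {\sl full suboperad}
of $D$ spanned by the values of $g$.

By \ref{lem:lifting}, $\Alg_\cA(\cB)$ is the category of $\cA$-algebras in $D$ with
values in the image $S$ of $g$. Thus, $\cB$ depends only on the pair $(D,S)$, and does so
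functorially. Any fully faithful algebra identifies its source with the full suboperad
spanned by its values. In particular, a fully faithful map of operads that is essentially
surjective on colors is an equivalence.

\subsection{Lurie's operads}

For an operad $\cQ$ over $\cO$, let $\Env_\cO(\cQ)$ be its $\cO$-monoidal envelope, see
\cite{L.HA}, 2.2.4. Put $E(\cQ)=P(\Env_\cO(\cQ))$, so that
$\Fun^\otimes(E(\cQ),D)=\Alg_{\cQ/\cO}(D)$.

\begin{prp}\label{prp:lurie}
The assignment $\cQ\mapsto([\cQ],E(\cQ))$ is an equivalence from the category of small
operads over $\cO$ to $\Op(\cS)$.
\end{prp}
\begin{proof}
For $X=[\cQ]$ the space $F(X)_y$ is the maximal subspace of $\Env_\cO(\cQ)_y$, and $u$ is
the restriction of presheaves. It is conservative and preserves colimits. Identify
$T(X)_y$ with spaces over $F(X)_y$; the operations then multiply the total spaces. An
object of the envelope with underlying list $t\in\cQ^\otimes$ is carried by $u$ to
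$(\cQ^\act_{/t})^\eq$. On representables, the lax monoidal structure of $u$ is thus given
by the equivalences $\prod\cQ^\act_{/t_i}\to\cQ^\act_{/\oplus t_i}$. So $u$ is monoidal,
and we get an $\cS$-operad.

The functor is fully faithful because $\cQ$ is the full suboperad of $E(\cQ)$, in Lurie's
sense, spanned by the colors. Given $\cA\in\Op(\cS)$, let $\cQ$ be the full suboperad of
$E(\cA)$, in Lurie's sense, spanned by the colors. The resulting map $\cQ\to\cA$ is an
equivalence by \ref{sss:full}.
\end{proof}

\subsection{Lax monoidal functors}

\subsubsection{}\label{sss:env}
Let $\Env(\cA)$ be the $\cO$-monoidal $\cM$-category spanned by the objects $\alpha_!(a)$
of $E(\cA)$. Then $E(\cA)=P_\cM(\Env(\cA))$. For an $\cO$-monoidal $\cM$-category $I$, let
$U(I)$ be the full suboperad of $P_\cM(I)$ spanned by the representables. By
\ref{sss:monoidal} and \ref{sss:full}, $\Env$ is left adjoint to $U$.

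The counit $\epsilon:\Env(UI)\to I$ has, in each color of $\cO$, a fully faithful right
adjoint $s$ whose image consists of the colors of $UI$. Indeed, $E(UI)\to P_\cM(I)$ has a
linear right adjoint by \ref{sss:linear}, and it is fully faithful at the colors.

\subsubsection{}
The external product with ordinary categories makes $\cK=\Cat(\cM)$ an $\cO$-monoidal
$2$-category $\cK^\otimes\to\cO^\otimes$. Its categories of arrows consist of the linear
functors between presheaves that preserve representables. Let $\Alg^\lax_\cO(\cK)$ be the
following $2$-category. Its objects are the $\cO$-algebras, viewed as sections of
$\cK^\otimes\to\cO^\otimes$. Its arrows are the lax transformations over $\cO^\otimes$ that
are invertible on inert arrows. Its $2$-arrows are the modifications. Thus, an arrow $f$
comes with maps $\alpha_!(fa)\to f(\alpha_!a)$. If these are invertible, $f$ is a map of
$\cO$-algebras, and we call it {\sl strong}.

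The next lemma is an analog of a result of Lack \cite{La}.

\begin{lem}\label{lem:comma}
Let $f:I\to J$ be an arrow of $\Alg^\lax_\cO(\cK)$. The categories
$H_x=I_x\times_{J_x}J_x^{[1]}$ of pairs $(c,d\to fc)$ form an $\cO$-algebra $H$ with a
strong projection to $I$. For a strong $p:I'\to I$, the space of strong lifts $I'\to H$ is
the space of pairs consisting of a strong $g:I'\to J$ and a $2$-arrow $g\to fp$.
\end{lem}
\begin{proof}
Let $\Ar_x$ be the category underlying $\Fun^\oplax([1],\cK_x)$. Its objects are the arrows
of $\cK_x$, and a morphism $f'\to f$ is a triple $(p,g,gf'\to fp)$. These categories form
an $\cO$-monoidal category $\Ar$. Associativity of the Gray product \cite{GHL} gives
$$
\Fun^\lax(\cO^\otimes,\Fun^\oplax([1],\cK^\otimes))=
\Fun^\oplax([1],\Fun^\lax(\cO^\otimes,\cK^\otimes)).
$$
A $2$-arrow of $\Fun^\oplax([1],\cK^\otimes)$ is invertible if its two ends are. Therefore
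the objects of $\Alg_\cO(\Ar)$ are the arrows of $\Alg_\cO^\lax(\cK)$, and its morphisms are
the triples $(p,g,gf'\to fp)$ with $p$ and $g$ strong.

The functor $\cK\to\Ar$, $I'\mapsto\id_{I'}$, is $\cO$-monoidal. In each color it has the
right adjoint $f\mapsto I\times_JJ^{[1]}$. The adjunction extends to $\cO$-algebras by
\cite{L.HA}, 7.3.2.7 and 7.3.2.13, and this is the assertion.
\end{proof}

\begin{thm}\label{thm:lax}
The functor $U$ extends to a fully faithful functor from the category underlying
$\Alg^\lax_\cO(\Cat(\cM))$ to $\Op(\cM)$.
\end{thm}
\begin{proof}
A natural transformation whose components have right adjoints has a right adjoint among lax
transformations, given by the mates, see \cite{Hg.L}, Section~4. For $\epsilon$ the mates
over inert arrows are invertible, since adjoints in a product are computed componentwise. So
$s:I\to\Env(UI)$ is right adjoint to $\epsilon$ in $\Alg^\lax_\cO(\cK)$.

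We claim that $g\mapsto gs$ is an equivalence from the space of strong arrows
$\Env(UI)\to J$ to the space of all arrows $I\to J$. Its fiber at $f$ consists of strong $g$
with an invertible $2$-arrow $gs\to f$. By adjunction, the latter is the same as a $2$-arrow
$g\to f\epsilon$ invertible on the colors of $UI$. Let $S$ be the family of pairs
$(c,d\to fc)$ in which $d\to fc$ is invertible. By \ref{lem:comma}, the fiber is the space of
strong lifts of $\epsilon$ to $H$ carrying the colors into $S$. One has
$$
H_x((c',d'),(c,d))=I_x(c',c)\times_{J_x(d',fc)}J_x(d',d).
$$
So $P_\cM(H)\to P_\cM(I)$ is fully faithful at $S$, and it maps $S$ onto the representables.
By \ref{lem:lifting} the fiber is contractible. This proves the claim.

Thus the inclusion of strong arrows into lax ones has a left adjoint $L$, with
$L(I)=\Env(UI)$, unit $s$ and counit $\epsilon$. By naturality of $s$, the functor $L(f)$
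preserves colors for every $f$. Hence $L$ lifts to a functor to $\Op(\cM)$, which agrees with
$U$ on strong arrows by naturality of $\epsilon$. In the sequence
$$
\Map^\lax(I,J)\to\Map(UI,UJ)\xrightarrow{\ \epsilon\ }\Map(\Env(UI),J)
$$
both the second map and the composition are adjunction equivalences. So the first map is an
equivalence.
\end{proof}

\section{Kan extensions of algebras}
\label{sec:kan}

\subsection{Convolution of functors}

\subsubsection{}\label{sss:convolution}
Let $\cA$ be an $\cM$-operad and $E=E(\cA)$. Let $\cA_x$ be the full $\cM_x$-subcategory of
$E_x$ spanned by $X_x$. By \ref{sss:linear}, $P_x:=P_{\cM_x}(\cA_x)$ is a full submodule of
$E_x$. The functor $\mu_\alpha:\boxtimes_\alpha P_{x_i}\to E_y$ carries representables to
atomic objects, so it has a linear right adjoint $\mu_\alpha^R$. For a color $b$, the presheaf
$\mu^R_\alpha(b)$ on $\boxtimes_\alpha\cA_{x_i}$ is $\cA_\alpha(-;b)$.

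Given $\cM_{x_i}$-functors $f_i:\cA_{x_i}\to D_{x_i}$, we compose $\mu_\alpha^R$ with the
linear extension of $\mu_\alpha\circ\boxtimes_\alpha f_i$. This defines an $\cM_y$-functor
$\alpha_*(f_1,\dots,f_n):\cA_y\to D_y$,
\begin{equation}\label{eq:convolution}
\alpha_*(f_1,\dots,f_n)(b)=\colim_{\cA_\alpha(-;b)}(\mu_\alpha\circ\boxtimes_\alpha f_i).
\end{equation}
It preserves colimits in each $f_i$. Since $\boxtimes_\alpha$ preserves adjunctions,
$\boxtimes_\alpha\hom(a_i,-)$ is the evaluation at $a$. Therefore
\begin{equation}\label{eq:coyoneda}
\alpha_*\bigl(\cA_{x_1}(a_1,-)\otimes d_1,\dots,\cA_{x_n}(a_n,-)\otimes d_n\bigr)
=\cA_\alpha(a;-)\otimes\alpha_!(d).
\end{equation}

An algebra $G\in\Alg_\cA(D)$ restricts to $\cM_x$-functors $G_x:\cA_x\to D_x$, its
{\sl components}. The counit $\mu_\alpha\mu_\alpha^R\to\id$ gives the {\sl action maps}
$\alpha_*(G_{x_1},\dots,G_{x_n})\to G_y$. Taking components is a functor
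$$
\rho:\Alg_\cA(D)\to\Fun_1(\cA,D):=\wlim_{x\in[\cO]}\Fun_{\cM_x}(\cA_x,D_x).
$$
On both sides limits and sifted colimits are computed in $\Fun(X,D)$. So $\rho$ preserves them
and has a left adjoint $\Lambda$.

\begin{lem}\label{lem:Lambda}
For $f\in\Fun_1(\cA,D)$ the action maps induce an equivalence
$$
\colim_{\alpha\in F([\cO])_y}\alpha_*(f_{x_1},\dots,f_{x_n})\to(\Lambda f)_y.
$$
\end{lem}
\begin{proof}
Both sides commute with geometric realizations in $f$. So we may assume that $f$ is free on
$g\in\Fun(X,D)$, that is, $f_x=\colim_{a\in X_x}\cA_x(a,-)\otimes g(a)$. Then
$\Lambda f=g\circ\cA$. The fiber of $F(X)_y\to F([\cO])_y$ at $\alpha$ is $\prod X_{x_i}$. By
(\ref{eq:coyoneda}), the map in question becomes the equivalence (\ref{eq:free}).
\end{proof}

\subsection{Extension from a full suboperad}

Let $i:\cA\to\cA'$ be a fully faithful map of $\cM$-operads and $D\in\Mon_\cM$. By
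\ref{sss:full} we can replace $X'$ with $X\sqcup X'$, and so assume that $X$ is a union of
components of $X'$.

\begin{prp}\label{prp:left}
Assume that $\cA'_\alpha(a;-):\cA'_y\to\cM_y$ is left Kan extended from $\cA_y$ for every
$\alpha$ and every list $a$ of colors of $\cA$. Then $i^*$ is an equivalence from the category
of $\cA'$-algebras in $D$ with left Kan extended components to $\Alg_\cA(D)$.
\end{prp}
\begin{proof}
The functor $i^*:\Alg_{\cA'}(D)\to\Alg_\cA(D)$ preserves limits and sifted colimits, so it has
a left adjoint $i_!$. We claim that for every $G$ the components of $i_!G$ are left Kan
extended and the unit $G\to i^*i_!G$ is an equivalence.

Both properties are stable under geometric realizations. So let $G=g\circ\cA$ be free. Then
$i_!G=g'\circ\cA'$, where $g'$ extends $g$ to $X'$ by initial objects. The object
$\alpha_!(g'a)$ is initial as soon as some $a_k$ lies outside $X$. Hence
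$$
(i_!G)_y=\colim_{(\alpha,a)\in F(X)_y}\cA'_\alpha(a;-)\otimes\alpha_!(ga).
$$
This functor is left Kan extended by the assumption. Its restriction to $\cA_y$ is $G_y$ since
$i$ is fully faithful. This proves the claim.

Let now $G'$ have left Kan extended components. The counit $i_!i^*G'\to G'$ is invertible on
$\cA$, and both algebras have left Kan extended components. So it is invertible.
\end{proof}

\begin{prp}\label{prp:right}
Assume that the presheaf $\cA'_\alpha(-;b)$ on $\boxtimes_\alpha\cA'_{x_i}$ is left Kan
extended from $\boxtimes_\alpha\cA_{x_i}$ for every $\alpha$ and every color $b$ of $\cA$. Then
$i^*$ is an equivalence from the category of $\cA'$-algebras in $D$ with right Kan extended
components to $\Alg_\cA(D)$.
\end{prp}
\begin{proof}
The assumption says that $\boxtimes_\alpha P_{x_i}\to\boxtimes_\alpha P'_{x_i}$ carries
$\cA_\alpha(-;b)$ to $\cA'_\alpha(-;b)$. By (\ref{eq:convolution}), the map
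$\alpha_*(i^*f)\to i^*\alpha_*(f)$ is an equivalence for every $f\in\Fun_1(\cA',D)$. By
\ref{lem:Lambda}, so is the canonical map
\begin{equation}\label{eq:mate}
\Lambda i^*\to i^*\Lambda'.
\end{equation}
It follows that $i^*:\Alg_{\cA'}(D)\to\Alg_\cA(D)$ preserves finite coproducts of algebras of
the form $\Lambda'f$. It preserves sifted colimits, and every algebra is a geometric
realization of algebras of this form. So $i^*$ preserves all colimits and has a right
adjoint $i_*$.

Passing to right adjoints in (\ref{eq:mate}), we find that the canonical map
$\rho'i_*\to i_*\rho$ is an equivalence. Here the second $i_*$ is the right Kan extension of
components. Thus $\rho$ and $\rho'$ carry the counit and the unit of the adjunction for algebras
to those of the adjunction for components. Since $\rho$ and $\rho'$ are conservative, the counit
is invertible, and the unit at $G'$ is invertible precisely when the components of $G'$ are
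right Kan extended.
\end{proof}

\section{Universality of the Yoneda embedding}
\label{sec:universality}

\subsection{Weighted colimits and limits in an operad}

\subsubsection{}\label{sss:operadic}
Let $\cB$ be an $\cM$-operad. Call an arrow $\phi$ of $E(\cB)_x$ a {\sl $\cB$-equivalence} if
$$
\hom(\alpha_!(e_1,\dots,\phi,\dots,e_n),c)
$$
is invertible for all operations $\alpha$ having $x$ as an input, all objects $e_k$ and all
colors $c$. It is enough to take colors for the $e_k$, since the objects $\beta_!(b)$ generate
$E(\cB)$. The $\cB$-equivalences form strongly saturated classes, stable under the operations and
under the action of $\cM$.

Let $f:I\to\cB_x$ be an $\cM_x$-functor and $W\in P_{\cM_x}(I)$. A $W$-weighted cocone on $f$ is an
arrow $\colim_W(f)\to b$ in $E(\cB)_x$, where $b$ is a color. We call it an {\sl operadic colimit}
if it is a $\cB$-equivalence. This means that all the functors $\cB_\alpha(\dots,-,\dots;c)$ turn
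it into a weighted limit; compare \cite{L.HA}, 3.1.1. If $\cB$ is a full suboperad of a module $D$,
every arrow inverted by $E(\cB)\to D$ is a $\cB$-equivalence. So a cocone that is a colimit in $D$
is an operadic colimit.

For $V:I\to\cM_x$, we say that $f$ has an {\sl operadic limit} with weight $V$ if the object
$\wlim^V(f)$ of $E(\cB)_x$ is a color. Equivalently, $f$ has a $V$-weighted limit in $\cB_x$
preserved by all the functors $\cB_\alpha(b;-)$.

\subsection{Presheaves}

Let $\cA$ be an $\cM$-operad. Let $\Phi$ be a small family of presheaves,
$\Phi_x\subset P_x\subset E(\cA)_x$, containing the representables. We define $P_\Phi(\cA)$ as the
full suboperad of $E(\cA)$ spanned by $\Phi$. It receives a fully faithful map
$Y:\cA\to P_\Phi(\cA)$ whose components are the Yoneda embeddings.

For an $\cM$-operad $\cB$, let $\Alg^L_{P_\Phi(\cA)}(\cB)$ consist of the maps $G$ such that the
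cocone $\colim_W(G_xY)\to G(W)$ is an operadic colimit for all $x$ and $W\in\Phi_x$.

\begin{thm}\label{thm:cocompletion}
For all $\cA$, $\Phi$ and $\cB$, the functor
$$
Y^*:\Alg^L_{P_\Phi(\cA)}(\cB)\to\Alg_\cA(\cB)
$$
is fully faithful. A map $f$ is in its image if and only if each $f_x$ has operadic colimits with
all weights in $\Phi_x$.
\end{thm}
\begin{proof}
Put $\cA'=P_\Phi(\cA)$. The inclusion $\cA'_y\to P_y$ is left Kan extended from $\cA_y$, because
$W=\colim_W(Y)$. The functor $\cA'_\alpha(a;-)$ is its composition with $\hom(\alpha_!(a),-)$, which
is linear when the $a_k$ are colors of $\cA$. So Proposition~\ref{prp:left} applies to $Y$.

We now embed $\cB$ into a suitable module. The operadic colimit cocones on functors $\cA_x\to\cB_x$
with weights in $\Phi_x$ form a small set, up to equivalence. Take the smallest strongly saturated
classes of arrows of $E(\cB)$ that contain them and are stable under the operations and the action of
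$\cM$. These classes are of small generation, since all the categories involved are presentable and
all the functors preserve colimits in each argument. By \ref{sss:localization} they define a monoidal
localization $\ell:E(\cB)\to D$.

All arrows inverted by $\ell$ are $\cB$-equivalences. Hence the colors of $\cB$ are local, so that
$\ell$ is a fully faithful $\cB$-algebra. Moreover, a cocone on a functor $\cA_x\to\cB_x$ with weight
in $\Phi_x$ is an operadic colimit if and only if $\ell$ inverts it.

By \ref{lem:lifting}, $\Alg_\cA(\cB)$ is the category of $\cA$-algebras in $D$ whose values are images
of colors of $\cB$. Likewise, $\Alg^L_{\cA'}(\cB)$ is the category of $\cA'$-algebras in $D$ with such
values and with left Kan extended components. By \ref{prp:left}, $Y^*$ is fully faithful, and $f$ is in
its image if and only if each $\ell(\colim_W(f_x))$ is equivalent to $\ell(b)$ for some color $b$. As
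$b$ is local, such an equivalence is the same as a cocone $\colim_W(f_x)\to b$ inverted by $\ell$.
\end{proof}

\subsection{Copresheaves}

\subsubsection{}\label{sss:opposite}
Put $E^\vee(\cA)=P_{\cM^\rev}(\Env(\cA)^\op)\in\Mon_{\cM^\rev}$. We regard the colors of $\cA$ as
objects of this module. They are atomic and generate the full submodules
$$
P^\vee_x=P_{\cM_x^\rev}(\cA_x^\op)=\Fun_{\cM_x}(\cA_x,\cM_x).
$$

Let $S$ be a small family of objects of a module $D\in\Mon_{\cM^\rev}$. Its closure under the
operations spans an $\cO$-monoidal $\cM^\rev$-category $I$. We denote by $S^\op$ the full suboperad of
$P_\cM(I^\op)$ spanned by $S$. It is an $\cM$-operad with
$$
S^\op_\alpha(a;b)=\hom_D(b,\alpha_!(a)).
$$
By \ref{sss:env} and \ref{sss:monoidal}, $\Map(\cA,S^\op)$ is the space of monoidal functors
$E^\vee(\cA)\to D$ carrying the colors into $S$.

Let now $\Phi$, $\Phi_x\subset P^\vee_x$, be a small family containing the colors. Taking
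$D=E^\vee(\cA)$, we define $P^\dagger_\Phi(\cA)=\Phi^\op$. The identity of $E^\vee(\cA)$ gives a fully
faithful map $Y:\cA\to P^\dagger_\Phi(\cA)$. Let $\Alg^R_{P^\dagger_\Phi(\cA)}(\cB)$ consist of the maps
$G$ such that $G(V)\to\wlim^V(G_xY)$ is an equivalence in $E(\cB)_x$ for all $x$ and $V\in\Phi_x$.

\begin{thm}\label{thm:completion}
For all $\cA$, $\Phi$ and $\cB$, the functor
$$
Y^*:\Alg^R_{P^\dagger_\Phi(\cA)}(\cB)\to\Alg_\cA(\cB)
$$
is fully faithful. A map $f$ is in its image if and only if each $f_x$ has operadic limits with all
weights in $\Phi_x$.
\end{thm}
\begin{proof}
Put $\cA'=P^\dagger_\Phi(\cA)$ and let $b$ be a color of $\cA$. The presheaf $\cA'_\alpha(-;b)$, viewed
as an $\cM_y^\rev$-functor, is the composition
$$
\boxtimes_\alpha(\cA'_{x_i})^\op\longrightarrow\boxtimes_\alpha P^\vee_{x_i}
\xrightarrow{\ \mu_\alpha\ }E^\vee(\cA)_y\xrightarrow{\hom(b,-)}\cM_y.
$$
The linear extension of the inclusion $(\cA'_x)^\op\to P^\vee_x$ is the restriction of presheaves to
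$\cA_x^\op$. Since $\boxtimes_\alpha$ preserves adjunctions, the linear extension of the first arrow is
the restriction to $\boxtimes_\alpha\cA_{x_i}^\op$. The other two arrows are linear. So the composition
is left Kan extended, and Proposition~\ref{prp:right} applies.

Take $D=E(\cB)$ in it. Since $\cA'_x(V,Y-)=V$, the right Kan extension of $f_x$ carries $V$ to
$\wlim^V(f_x)$. The theorem follows by restricting to the algebras whose values are colors of $\cB$.
\end{proof}

\subsection{All small weights}
\label{ss:size}

\subsubsection{}
In this subsection $\cM\in\Alg_{\cO\otimes\Ass}(\Cat^L)$ is arbitrary. For $D\in\Cat^L$, let
$\widehat D$ be obtained by adjoining large colimits while keeping the small ones. This is a symmetric
monoidal functor to the presentable categories of the next universe, see \cite{L.HA}, 4.8.1. The
functor $D\to\widehat D$ is fully faithful and preserves small colimits.

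By a {\sl large operad} we mean an $\widehat\cM$-operad in the next universe. An $\cM$-operad is a large
operad with small $X$ whose objects of operations lie in $\cM$. For presentable $\cM$ this agrees with
\ref{dfn:operad}: by (\ref{eq:free}), the collections in $\cM$ form a full monoidal subcategory of the
collections in $\widehat\cM$, and we can apply \ref{prp:monad}.

A {\sl small weight} is an $\cM_x$-valued presheaf or copresheaf on a small $\cM_x$-category. A large
operad is {\sl cocomplete} if it has all operadic colimits with small weights, and {\sl complete} if it
has all such limits. For instance, an $\cO$-monoidal $\cM$-module $D$ with colimits spans a cocomplete
full suboperad of $\widehat D$.

For an $\cM$-operad $\cA$, let $P_\cM(\cA)$ and $P^\dagger_\cM(\cA)$ be the large operads $P_\Phi(\cA)$
and $P^\dagger_\Phi(\cA)$, where $\Phi$ consists of all $\cM$-valued presheaves, respectively
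copresheaves.

\begin{thm}\label{thm:main}
Let $\cM\in\Alg_{\cO\otimes\Ass}(\Cat^L)$ and let $\cA$ be any $\cM$-operad.
\begin{itemize}
\item[1.] The operad $P_\cM(\cA)$ is cocomplete. For a cocomplete $\cB$, restriction along $Y$ is an
equivalence from the category of maps $P_\cM(\cA)\to\cB$ preserving colimits with small weights to
$\Alg_\cA(\cB)$.
\item[2.] The operad $P^\dagger_\cM(\cA)$ is complete. For a complete $\cB$, restriction along $Y$ is an
equivalence from the category of maps $P^\dagger_\cM(\cA)\to\cB$ preserving limits with small weights to
$\Alg_\cA(\cB)$.
\end{itemize}
\end{thm}
\begin{proof}
1. The $\cM_x$-valued presheaves are closed in $E(\cA)_x$ under colimits with small weights. These colimits
are operadic by \ref{sss:operadic}. In view of \ref{thm:cocompletion}, it remains to see that $G$ preserves
them if and only if $G\in\Alg^L$. One implication follows from $W=\colim_W(Y)$. For the other, construct
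$\ell$ as in the proof of \ref{thm:cocompletion}, but starting from all operadic colimit cocones of $\cB$
with small weights. If $G\in\Alg^L$, then $\ell G_x$ is the restriction of a linear functor on $P_x$. So it
preserves weighted colimits, and $G_x$ carries those with small weights to operadic colimits.

2. Similarly, the $\cM_x$-valued copresheaves are closed in $E^\vee(\cA)_x$ under colimits with small
weights. The functors $\hom(-,\alpha_!(V_1,\dots,V_n))$ turn them into limits, so they are operadic limits
in $P^\dagger_\cM(\cA)$. In particular $V=\wlim^V(Y)$, so a map preserving such limits lies in $\Alg^R$.
Conversely, let $G\in\Alg^R$. For $e\in E(\cB)_x$ the functor $\hom(e,G_x-)$ is right Kan extended from
$\cA_x$, so it is given by $V\mapsto\hom_{P^\vee_x}(V,\hom(e,G_xY))$. It turns weighted colimits in $V$ into
limits, whence $G$ preserves limits with small weights. Now apply \ref{thm:completion}.
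\end{proof}

\section{Day convolution}
\label{sec:day}

From now on $\cM$ is presentable again.

\subsection{Flat operads}

\subsubsection{}
Let $\beta:(y_1,\dots,y_k)\to z$ be an operation of $\cO$ and let $(\alpha_j,a_j)\in F(X)_{y_j}$. Put
$e_j=(\alpha_j)_!(a_j)$ and $\gamma=\beta\circ(\alpha_1,\dots,\alpha_k)$. The composition
$$
\hom(\boxtimes_\beta e_j,\mu_\beta^R(-))\to\hom(\beta_!(e),\mu_\beta\mu_\beta^R(-))\to\hom(\beta_!(e),-)
$$
is a map of $\cM_z$-functors on $\cA_z$,
\begin{equation}\label{eq:flat}
\beta_*\bigl(\cA_{\alpha_1}(a_1;-),\dots,\cA_{\alpha_k}(a_k;-)\bigr)\to\cA_\gamma(a_1,\dots,a_k;-).
\end{equation}
It expresses the composition of operations in $\cA$.

\begin{dfn}
An $\cM$-operad $\cA$ is {\sl flat} if all the maps (\ref{eq:flat}) are equivalences.
\end{dfn}

For $D\in\Mon_\cM$ consider the restriction functors
$$
r_x:\Fun_\cM(\Env(\cA),D)_x\to\Fun_{\cM_x}(\cA_x,D_x).
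$$
By \ref{sss:kan}, they have fully faithful adjoints on both sides. In particular, they are localizations.

\begin{lem}\label{lem:compatible}
If $\cA$ is flat, the localizations $r_x$ are compatible with the Day convolution \ref{sss:day} for every
$D$, and the induced operations are the $\beta_*$. If they are compatible for $D=\cM$, then $\cA$ is flat.
\end{lem}
\begin{proof}
Let $r_!$ be left adjoint to $r$. Left Kan extensions compose and commute with $\boxtimes_\beta$. So
\ref{sss:day} and (\ref{eq:convolution}) give $r\beta_!(r_!g_1,\dots,r_!g_k)=\beta_*(g_1,\dots,g_k)$. The
counits $r_!rf_j\to f_j$ are inverted by $r$, and they induce a natural map
$$
\beta_*(rf_1,\dots,rf_k)\to r\beta_!(f_1,\dots,f_k).
$$
Hence the localizations are compatible if and only if this map is always an equivalence. Both sides preserve
colimits in each $f_j$, so it suffices to take $f_j=\hom(e_j,-)\otimes d_j$. Then
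$\beta_!(f)=\hom(\beta_!(e),-)\otimes\beta_!(d)$, and the map is (\ref{eq:flat}) tensored with $\beta_!(d)$.
For $D=\cM$ and $d_j$ the unit objects, it is (\ref{eq:flat}) itself.
\end{proof}

\subsubsection{}\label{sss:flat-day}
Thus, for flat $\cA$ the categories $\Fun_{\cM_x}(\cA_x,D_x)$ form an $\cO$-monoidal category
$\Fun_\cM(\cA,D)$ with the operations (\ref{eq:convolution}). The structures of \ref{sss:day} descend to it
by \ref{sss:localization}. Namely, there are monoidal functors
\begin{equation}\label{eq:strength}
K\otimes\Fun_\cM(\cA,D)\to\Fun_\cM(\cA,K\otimes D),
\end{equation}
and for each $\cN\in\Alg_{\cO\otimes\Ass}(\PrL)$ we get a functor
$\Fun_\cM(\cA,-):\Mon_{\cN\otimes\cM}\to\Mon_\cN$. It commutes with cotensors, so it acts on natural
transformations as well.

\subsection{The universal property}

\subsubsection{}\label{sss:box}
Let $\cC$ be an $\cN$-operad with space of colors $Z$. We define the $\cN\otimes\cM$-operad
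$\cC\boxtimes\cA$ as the full suboperad of $E(\cC)\otimes E(\cA)$ spanned by the objects $c\boxtimes a$,
where $(c,a)\in Z\times_{[\cO]}X$. It is functorial in $\cC$. For atomic $e$ and $e'$ the object
$e\boxtimes e'$ is atomic and $\hom(e\boxtimes e',-)=\hom(e,-)\otimes\hom(e',-)$, since the tensor product
preserves adjunctions. Therefore
$$
(\cC\boxtimes\cA)_\alpha((c,a);(d,b))=\cC_\alpha(c;d)\boxtimes\cA_\alpha(a;b),
$$
and the fully faithful algebra $\pi:E(\cC\boxtimes\cA)\to E(\cC)\otimes E(\cA)$ has a linear right adjoint
$\pi^R$.

\subsubsection{}\label{sss:unit}
Regard $\cO$ itself as an $\cS$-operad. Its color $t_x$ over $x$ is a terminal object of $\Env_\cO(\cO)_x$.
So the monoidal functor $\colim:E(\cO)\to\cS$ has a fully faithful, colimit-preserving right adjoint carrying
the point to $t_x$. Consequently, for any module $D$ the functor $D\otimes E(\cO)\to D$ is fully faithful at
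the objects $d\boxtimes t_x$. In particular, $\cO\boxtimes\cA=\cA$.

\begin{thm}\label{thm:day}
Let $\cA$ be a flat $\cM$-operad. There is an equivalence
$$
\Theta:\Alg_{\cC\boxtimes\cA}(D)\to\Alg_\cC(\Fun_\cM(\cA,D)),
$$
natural in $\cC\in\Op(\cN)$ and $D\in\Mon_{\cN\otimes\cM}$, such that $\Theta(G)(c)(a)=G(c,a)$.
\end{thm}
\begin{proof}
We first construct a $\cC$-algebra $\kappa$ in $\Fun_\cM(\cA,E(\cC\boxtimes\cA))$, and then compare free
algebras.

1. The Yoneda embedding of $\Env(\cA)$ is an $\cO$-algebra in $\Fun_\cM(\Env(\cA),E(\cA))$. Let $\eta$ be its
image under $r$. The components of $\eta$ are the inclusions $\cA_x\to E(\cA)_x$. By \ref{sss:day}, its
structure maps are the counits $\mu_\alpha\mu_\alpha^R\to\id$. We view $\eta$ as a monoidal functor
$E(\cO)\to\Fun_\cM(\cA,E(\cA))$.

By \ref{sss:unit} and \ref{lem:lifting}, the identity of $E(\cC)$ lifts uniquely to a $\cC$-algebra in
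$E(\cC)\otimes E(\cO)$ with values $c\boxtimes t_x$. Applying $\id\otimes\eta$ and (\ref{eq:strength}), we get
a $\cC$-algebra $\kappa_0$ in $\Fun_\cM(\cA,E(\cC)\otimes E(\cA))$ with $\kappa_0(c)(a)=c\boxtimes a$.

Any $\cC$-algebra $H$ in $\Fun_\cM(\cA,D)$ has structure maps $\cC_\alpha(c;d)\otimes\alpha_*(Hc)\to Hd$. By
(\ref{eq:coyoneda}) they yield maps
\begin{equation}\label{eq:action}
\bigl(\cC_\alpha(c;d)\boxtimes\cA_\alpha(a;b)\bigr)\otimes\alpha_!\bigl(H(c_i)(a_i)\bigr)_i\to H(d)(b).
\end{equation}
For $H=\kappa_0$ this is, by construction, the external product of the evaluation maps
$\cC_\alpha(c;d)\otimes\alpha_!(c)\to d$ and $\cA_\alpha(a;b)\otimes\alpha_!(a)\to b$.

2. Composition with $\pi$ is a monoidal functor
$$
\Fun_\cM(\cA,E(\cC\boxtimes\cA))\to\Fun_\cM(\cA,E(\cC)\otimes E(\cA)),
$$
and composition with $\pi^R$ is its right adjoint. So it is fully faithful at the family $S$ of functors whose
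values are colors of $\cC\boxtimes\cA$. Each $\kappa_0(c)$ is the image of $\pi^R\kappa_0(c)\in S$. By
\ref{lem:lifting}, $\kappa_0$ lifts uniquely to a $\cC$-algebra $\kappa$ with values in $S$. The maps
(\ref{eq:action}) for $\kappa$ are the evaluation maps of $\cC\boxtimes\cA$, since this is so after applying
$\pi$. Both lifts are unique up to a contractible choice, so $\kappa$ is natural in $\cC$. We define
$\Theta(G)$ as the image of $\kappa$ under $\Fun_\cM(\cA,G)$.

3. The source and the target of $\Theta$ are algebraic over $\Fun(Z\times_{[\cO]}X,D)$, and $\Theta$ commutes
with the forgetful functors. The free object of the target on $g$ is $\tilde g\circ\cC$, where
$\tilde g(c)=\colim_{a\in X_x}\cA_x(a,-)\otimes g(c,a)$. By (\ref{eq:free}) and (\ref{eq:coyoneda}),
$$
(\tilde g\circ\cC)(d)(b)=\colim_{(\alpha,c,a)}
\bigl(\cC_\alpha(c;d)\boxtimes\cA_\alpha(a;b)\bigr)\otimes\alpha_!\bigl(g(c_i,a_i)\bigr)_i,
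$$
the colimit being taken over $F(Z\times_{[\cO]}X)_y$. A map $g\to H$ extends to this colimit by means of
(\ref{eq:action}). Take $H=\Theta(G)$, where $G$ is the free $\cC\boxtimes\cA$-algebra on $g$. By step 2, the
extension is then the equivalence (\ref{eq:free}) for $G$. So $\Theta$ preserves free objects, and
\ref{sss:beck} applies.
\end{proof}

\begin{crl}\label{crl:hinich}
Let $I$ be an $\cO$-monoidal $\cM$-category. Then $UI$ is flat, $\Fun_\cM(UI,D)$ is the Day convolution
$\Fun_\cM(I,D)$ of \cite{H.C}, and $\Alg_{UI}(D)=\Fun_\cM^{\cO,\lax}(I,D)$.
\end{crl}
\begin{proof}
The left Kan extension along $\epsilon:\Env(UI)\to I$ is monoidal by \ref{sss:day}. Since $s$ is right adjoint
to $\epsilon$, it is equivalent to $s^*=r$. Now \ref{lem:compatible} gives the first two claims. The last one
is \ref{thm:day} for $\cN=\cS$ and $\cC=\cO$.
\end{proof}

\begin{rem}
The functor $E(UI)\to P_\cM(I)$ has a linear right adjoint, so it is fully faithful at all objects of the
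$P_x$. Thus $P_\cM(UI)$ is the operad underlying the $\cO$-monoidal module $P_\cM(I)$. For $\cA=UI$ and $\cB$ a
module, the first part of Theorem~\ref{thm:main} therefore says that lax $\cO$-monoidal $\cM$-functors on $I$
extend uniquely to cocontinuous ones on $P_\cM(I)$. This is the content of (\ref{eq:hinich}).
\end{rem}

\subsection{Flatness is necessary}

\begin{thm}\label{thm:conduche}
The following conditions on an $\cM$-operad $\cA$ are equivalent.
\begin{itemize}
\item[1.] $\cA$ is flat.
\item[2.] The functor $-\boxtimes\cA:\Op(\cN)\to\Op(\cN\otimes\cM)$ has a right adjoint for every $\cN$.
\item[3.] The functor $-\boxtimes\cA:\Op(\cS)\to\Op(\cM)$ has a right adjoint.
\end{itemize}
\end{thm}
\begin{proof}
Let $\cA$ be flat and $\cB\in\Op(\cN\otimes\cM)$. The functors whose values are colors of $\cB$ form a small
family in $\Fun_\cM(\cA,E(\cB))$. By \ref{thm:day} and \ref{sss:full}, the full suboperad they span represents
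$\cC\mapsto\Map(\cC\boxtimes\cA,\cB)$. So 1 implies 2, which obviously implies 3.

Assume 3, and identify $\Op(\cS)$ with operads over $\cO$ by \ref{prp:lurie}. Put
$R(\cQ)=\Alg_{\cQ\boxtimes\cA}(\cM)$. Any small set of algebras in a module $D$ has values in a small full
suboperad of $D$. Hence $\cQ\mapsto\Alg_{\cQ\boxtimes\cA}(D)^\eq$ carries colimits to limits. Taking
$D=\cM^{[n]}$, we see that $R$ carries colimits of operads to limits of categories.

Let $\cQ$ be the operad freely generated by a tree, with a map $q:\cQ\to\cO$. An algebra $G\in R(\cQ)$ gives a
functor $G_t=G(t,-):\cA_{q(t)}\to\cM_{q(t)}$ for each edge $t$. It also gives an action map
$q(\theta)_*(G_{t_1},\dots,G_{t_n})\to G_t$ for each operation $\theta:(t_1,\dots,t_n)\to t$ of $\cQ$. If $G$ is
free on $g=(g_t)$, then (\ref{eq:free}), (\ref{eq:coyoneda}) and \ref{sss:box} yield
\begin{equation}\label{eq:tree}
G_t=\coprod_\theta q(\theta)_*(\tilde g_{t_1},\dots,\tilde g_{t_n}).
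\end{equation}
Here $\tilde g_t$ is the free enriched functor on $g_t$, and $\theta$ runs over the operations of $\cQ$ with
output $t$, up to the order of the inputs.

By (\ref{eq:tree}) and \ref{sss:beck}, if the tree is a single edge over $x$, then
$R(\cQ)=\Fun_{\cM_x}(\cA_x,\cM_x)$. If it is a corolla over $\alpha$, then $R(\cQ)$ is the category of tuples
$(f_1,\dots,f_n,h,\alpha_*(f)\to h)$. Indeed, the latter category is algebraic over the same base, and its free
object on $(g_1,\dots,g_n,g')$ has $f_i=\tilde g_i$ and $h=\tilde g'\sqcup\alpha_*(f)$, as in (\ref{eq:tree}).

Now take the tree with a root vertex over $\beta$, on whose inputs sit vertices over $\alpha_1,\dots,\alpha_k$.
Its operad $\cQ$ is the colimit of its corollas glued along the inner edges; this is the dendroidal Segal
condition, see \cite{HM}. So $R(\cQ)$ is the category of lists $f_j$ of functors on the leaves and functors
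$h_j$, $h$ on the other edges, endowed with maps
$$
(\alpha_j)_*(f_j)\to h_j,\qquad\beta_*(h_1,\dots,h_k)\to h.
$$
In an object freely generated on the leaves all these maps are equivalences. Choose as the generator on each leaf
the unit object placed at the corresponding entry of the list $(a_1,\dots,a_k)$. By (\ref{eq:tree}) and
(\ref{eq:coyoneda}), the free algebra has $h_j=\cA_{\alpha_j}(a_j;-)$ and $h=\cA_\gamma(a_1,\dots,a_k;-)$, since
the summands having an input other than a leaf are initial. The action on a free algebra is given by the
composition of operations. So the map $\beta_*(h_1,\dots,h_k)\to h$ is (\ref{eq:flat}), and $\cA$ is flat.
\end{proof}

\subsubsection{Hadamard product}
Extension of scalars $\phi_!$ along a map $\phi$ in $\Alg_{\cO\otimes\Ass}(\PrL)$ preserves the modules $T(X)$,
adjunctions and families of generators. So it carries operads to operads, applying $\phi$ to the objects of
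operations, and $\Alg_{\phi_!\cC}(D)=\Alg_\cC(\phi^*D)$.

Let $\cV$ be presentably symmetric monoidal, with unit $\iota:\cS\to\cV$ and multiplication
$\phi:\cV\otimes\cV\to\cV$. The Hadamard product of $\cV$-operads is $\cC\otimes\cA=\phi_!(\cC\boxtimes\cA)$. Its
objects of operations are $\cC_\alpha(c;d)\otimes\cA_\alpha(a;b)$.

\begin{crl}
The functor $-\otimes\cA:\Op(\cV)\to\Op(\cV)$ has a right adjoint if and only if $\cA$ is flat.
\end{crl}
\begin{proof}
If $\cA$ is flat, the right adjoint carries $\cB$ to the full suboperad of $\Fun_\cV(\cA,\phi^*E(\cB))$ spanned by
the functors whose values are colors. This follows from \ref{thm:day} as above.

Conversely, let the right adjoint exist and carry $\cB$ to $\cH$. Since $\phi_!$ preserves the adjunction
$(\pi,\pi^R)$, the operad $\cC\otimes\cA$ is a full suboperad of $E(\cC)\otimes_\cV E(\cA)$. Hence
$\iota_!\cQ\otimes\cA=\cQ\boxtimes\cA$, naturally in $\cQ\in\Op(\cS)$. So
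$\Map(\cQ\boxtimes\cA,\cB)=\Map(\iota_!\cQ,\cH)$. This functor of $\cQ$ is represented by the full suboperad of
$\iota^*E(\cH)$ spanned by the colors, and \ref{thm:conduche} applies.
\end{proof}

For example, let $\cO=\Com$, and let $\cA$ have one color, with $\cA(1)$ the unit of $\cV$. The right adjoint
exists precisely when all the composition maps
$\cA(k)\otimes\cA(n_1)\otimes\dots\otimes\cA(n_k)\to\cA(n_1+\dots+n_k)$ are equivalences.

\subsection{Monoidal structures on presheaves}

Let $\mathfrak D$ be the space of pairs $(D,S)$, where $D\in\Mon_{\cM^\rev}$ and $S$ is a small family of atomic
objects such that $S_x$ generates $D_x$. Unlike in \ref{sss:monoidal}, the family $S$ need not be closed under the
operations. By \ref{sss:linear}, such a pair is the same as a collection of $\cM^\rev_x$-categories together with
an $\cO$-monoidal module structure on their categories of presheaves.

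\begin{thm}\label{thm:classification}
The map $(D,S)\mapsto S^\op$ is an equivalence from $\mathfrak D$ to the space of flat $\cM$-operads. Its inverse
carries $\cA$ to $\Fun_\cM(\cA,\cM)$, endowed with the family of corepresentable functors.
\end{thm}
\begin{proof}
We compute the fiber of the map at an arbitrary $\cM$-operad $\cA$. By \ref{sss:opposite} and \ref{sss:full}, it is
the space of monoidal functors $p:E^\vee(\cA)\to D$, with varying $D$, having two properties.
\begin{itemize}
\item[(a)] The images of the colors are atomic generators of $D$.
\item[(b)] The maps $\hom(b,\alpha_!(a))\to\hom(pb,p\alpha_!(a))$ are equivalences for all colors $a_i$ and $b$.
\end{itemize}
Recall that $E^\vee(\cA)=\Fun_\cM(\Env(\cA),\cM)$, and that $\hom(b,-)$ is the evaluation at $b$. We claim that (a)
and (b) hold if and only if each $p_x$ is equivalent to the localization $r_x$.

The functors $r_x$ satisfy (a) and (b) by the Yoneda lemma. Conversely, assume (a) and (b). As $b$ and $pb$ are
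atomic, (b) implies that $\hom(b,e)=\hom(pb,pe)$ for all $e$. As the objects $pb$ generate $D$, the functor $p_x$
inverts the same arrows as $r_x$. So it is the composition of $r_x$ with $p_x|_{P^\vee_x}$. The latter is an
equivalence by \ref{sss:linear}, since it identifies the colors with a full subcategory of atomic generators. This
proves the claim.

Thus the fiber is the space of monoidal localizations of $E^\vee(\cA)$ with components $r_x$. By
\ref{sss:localization} and \ref{lem:compatible}, it is contractible if $\cA$ is flat and empty otherwise.
\end{proof}

\begin{rem}
Let $\cA$ be flat. The monoidal functor $r$ satisfies $\hom(V,e)=\hom(rV,re)$ for $V\in P^\vee_x$. So
$P^\dagger_\cM(\cA)$ is the operad underlying $\Fun_\cM(\cA,\cM)^\op$. Colax monoidal functors are lax monoidal
functors between the opposites. Hence the second part of Theorem~\ref{thm:main} describes the cocontinuous colax
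monoidal functors out of a category of enriched presheaves, for every $\cO$-monoidal module structure on it.
\end{rem}

\end{document}
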